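\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title[Local regularity for the degenerate $k$-Hessian equation]{Local boundary regularity and propagation of singularities for the degenerate $k$-Hessian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $C^{1,1}$ regularity at the boundary is a local property for the degenerate $k$-Hessian equation $\sigma_k[D^2u]=f\geq0$, $2\leq k\leq n$. Suppose that, near one boundary point, the boundary is strictly $(k-1)$-convex, the boundary and the boundary values are $C^{3,1}$, and $f$ satisfies one of the optimal conditions $f^{1/(k-1)}\in C^{1,1}$ or, for $k\geq4$, $f^{3/(2k-2)}\in C^{2,1}$. Then every admissible viscosity solution is $C^{1,1}$ near that point, with a bound that involves the solution only through its supremum. Moreover, the solution of the Dirichlet problem with continuous data is locally $C^{1,1}$ outside the $k$-convex hull of the singular set of the data. The main tool is a Kato inequality for the tangential trace of the Hessian, which replaces Krylov's weakly interior estimate.
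\end{abstract}

\maketitle

\section{Introduction}

We study the Dirichlet problem
\begin{equation}\label{1.1}
\begin{cases}
\sigma_k\big[D^2u\big]=f\geq0\quad\text{in }\Omega,\\
u=\varphi\quad\text{on }\partial\Omega,
\end{cases}
\end{equation}
in a bounded domain $\Omega\subset\mathbb R^n$. Here $2\leq k\leq n$, and $\sigma_k[H]$ is the $k$-th elementary symmetric function of the eigenvalues of $H$. The G{\aa}rding cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$ is regarded as a set of vectors or of symmetric matrices. A $C^2$ function is $k$-admissible if its Hessian lies in $\Gamma_k$, and $k$-convex if its Hessian lies in $\overline{\Gamma_k}$. A piece of $\partial\Omega$ is strictly $(k-1)$-convex if its principal curvatures stay in a compact subset of $\Gamma_{k-1}$. A continuous function $u$ is an admissible viscosity solution if every $C^2$ function touching it from above has Hessian in $\overline{\Gamma_k}$ and $\sigma_k\geq f$ at the contact point, and every $k$-admissible function touching it from below has $\sigma_k\leq f$ there.

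For $f>0$, classical solvability is due to Caffarelli-Nirenberg-Spruck \cite{CNS}. When $f$ may vanish, the natural class is $C^{1,1}$. Krylov \cite{Krylov1990,Krylov1994} obtained solutions in $C^{1,1}(\overline\Omega)$ when $\partial\Omega\in C^{3,1}$ is strictly $(k-1)$-convex, $\varphi\in C^{3,1}$ and $f^{1/k}\in C^{1,1}$. For $k=n$, Guan-Trudinger-Wang \cite{GTW} improved the exponent to $1/(n-1)$. Ivochkina-Trudinger-Wang \cite{ITW} simplified Krylov's proof and asked whether $f^{1/(k-1)}\in C^{1,1}$ suffices for all $k$. Dong \cite{Dong} treated $\varphi=0$, and Jiao-Wang \cite{JW} treated convex solutions. Lyu \cite{Lyu} observed that the examples in \cite{Wang1995,DPZ} also make $f^{3/(2k-2)}\in C^{2,1}$ an optimal condition. For $k<n$ and general $\varphi$, he proved existence under either condition (the second for $k\geq5$), assuming a lower bound for $\Delta u$ near the boundary. The question of \cite{ITW} was then answered by Lyu \cite{Lyu2} for $k=2$, and by Jiao-Wang-Yan-Yin \cite{JWYY} for all $k<n$.

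These theorems are global. In the method of \cite{Krylov1994,ITW,Lyu}, the bound for $u_{\nu\nu}$ at one boundary point comes from the \emph{weakly interior estimate}
\begin{equation}\label{1.2}
\sup_{\{d>\delta\}}|D^2u|\leq\varepsilon\sup_{\partial\Omega}|D^2u|+C_{\varepsilon,\delta},\qquad d=\operatorname{dist}(\cdot,\partial\Omega),
\end{equation}
and the blow-up argument of \cite{JWYY} is normalized by the maximum of $\Delta u$ over $\overline\Omega$. Thus they give no conclusion if $\varphi$ has a single singular point, even when $f\equiv0$. Singularities do travel: the function
\begin{equation}\label{1.3}
u(x)=\big(x_1^2+\dots+x_{k-1}^2\big)^{1/2}
\end{equation}
solves \eqref{1.1} in $B_1$ with $f\equiv0$. Its boundary values are smooth outside an $(n-k)$-dimensional sphere, but $u$ is singular on the whole disc spanned by that sphere. This raises two questions. Can a singularity reach a boundary point where the data are regular? Where in the interior can it go? For the Monge-Amp\`ere equation, convexity and affine invariance provide local boundary arguments \cite{GTW,Savin}. Neither tool is available for $k<n$.

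We say that a function $f\geq0$ is \emph{regular} in an open set $U\subset\mathbb R^n$ if one of the following holds:
\begin{align*}
&(i)\quad f^{1/(k-1)}\in C^{1,1}_{\rm loc}(U);\\
&(ii)\quad f^{3/(2k-2)}\in C^{2,1}_{\rm loc}(U)\ \text{ and }\ k\geq4;\\
&(iii)\quad f^{1/k}\ \text{is locally semiconvex in }U.
\end{align*}
Our main result answers the first question.

\begin{theorem}\label{thm1}
Let $U$ be a neighborhood of $x_0\in\partial\Omega$. Assume that $\partial\Omega\cap U$ is $C^{3,1}$ and strictly $(k-1)$-convex, that $\varphi\in C^{3,1}(\partial\Omega\cap U)$, and that $f$ is regular in $U$. Let $u\in C^0(\overline\Omega\cap U)$ be a bounded admissible viscosity solution of $\sigma_k[D^2u]=f$ in $\Omega\cap U$, with $u=\varphi$ on $\partial\Omega\cap U$. Then
\[
\|u\|_{C^{1,1}(\overline\Omega\cap B_r(x_0))}\leq C,
\]
where $r>0$ and $C$ depend only on $x_0$, on the data in $U$, and on $\sup|u|$.
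\end{theorem}

The answer to the second question uses the \emph{$k$-convex hull} of a compact set $E\subset\overline\Omega$,
\[
\widehat E:=\Big\{x\in\overline\Omega:\ \eta(x)\leq\max_E\eta\ \text{ for every $k$-convex }\eta\in C^2(\overline\Omega)\Big\},\qquad\widehat\emptyset:=\emptyset.
\]
It is contained in the convex hull of $E$.

\begin{theorem}\label{thm2}
Let $\partial\Omega\in C^{3,1}$ be strictly $(k-1)$-convex, $\varphi\in C^0(\partial\Omega)$, and $0\leq f\in C^0(\Omega_0)$, where $\Omega\Subset\Omega_0$. Let $E\subset\overline\Omega$ be a compact set such that $\varphi\in C^{3,1}_{\rm loc}(\partial\Omega\setminus E)$ and $f$ is regular in $\Omega_0\setminus E$. Then \eqref{1.1} has a unique admissible viscosity solution $u\in C^0(\overline\Omega)$, and $u\in C^{1,1}_{\rm loc}(\overline\Omega\setminus\widehat E)$.
\end{theorem}

In example \eqref{1.3} the singular set is exactly $\widehat E$. For $k=n$, that example joins two singular points of $\varphi$ by a singular segment. For $k<n$ this cannot happen.

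\begin{corollary}\label{cor}
Let $k<n$. There is $L_0=L_0(n,k)>0$ with the following property. If the set $E$ in Theorem \ref{thm2} lies in the graph of an $L_0$-Lipschitz map from $\mathbb R^{n-k}$ to $\mathbb R^k$, then $u\in C^{1,1}_{\rm loc}(\overline\Omega\setminus E)$.
\end{corollary}

\begin{remark}[On the global case]
With $E=\emptyset$, Theorem \ref{thm2} removes the assumption on $\Delta u$ from \cite[Theorem 1.3]{Lyu}, and extends its case $(ii)$ to $k=4$. The condition $f^{3/(2k)}\in C^{2,1}$ of that theorem implies $(iii)$, by \eqref{2.1} below. Under $(i)$ the global statement is due to \cite{GTW,Lyu2,JWYY}. Those papers need no nonnegative extension of $f^{1/(k-1)}$ across $\partial\Omega$, whereas we keep this hypothesis from \cite{Lyu}. We do not treat the condition $f^{3/(2k-2)}\in C^{2,1}$ for $k=2,3$.
\end{remark}

Both theorems come from an a priori estimate for positive $f\in C^2$ satisfying
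\begin{equation}\label{H}
F+|DF|\leq A,\qquad D^2F\geq-AF^{-\frac1{k-1}}\mathbf I_n,\qquad\text{where }F:=f^{1/k}.
\end{equation}

\begin{theorem}\label{thm3}
Let $x_0\in\partial\Omega$ and $B=B_{4r}(x_0)$. Assume that $\partial\Omega\cap B$ is $C^{3,1}$ and strictly $(k-1)$-convex, that $\varphi\in C^{3,1}(\overline B)$, and that $f>0$ satisfies \eqref{H} in $\overline\Omega\cap B$. Let $u\in C^4(\Omega\cap B)\cap C^3(\overline\Omega\cap B)$ be a $k$-admissible solution of \eqref{1.1} in $B$. Then $|D^2u|\leq C$ in $\overline\Omega\cap B_{r_1}(x_0)$. The constants $r_1>0$ and $C$ depend on $r$, $\partial\Omega\cap B$, $\|\varphi\|_{C^{3,1}}$, $A$ and $\sup|u|$, but not on $\inf f$.
\end{theorem}

The proof has two new ingredients. Let $M$ be the size of $D^2u$ near a boundary point. First, a Kato inequality (Lemma \ref{kato}) allows us to compare the tangential trace of $D^2u$ with a \emph{superlinear} power of the usual barrier. Hence this trace is much smaller than $Mt$ in a boundary cap of small height $t$. This local statement takes the place of \eqref{1.2}. Second, we apply to $u$ a second-order operator built from the linearized operator frozen at a weighted boundary maximum of $D^2u$. Its small normal component lets us rule out maximum points where $\Delta u$ is small, which were the obstacle in \cite{Lyu}.

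Several tools are borrowed. The use of infinitesimal rigid motions comes from \cite{ITW}. The contact point argument in Step 2 of Section 6.1, and inequality \eqref{2.11}, are adapted from \cite[Lemma 4.4]{JWYY} and \cite{JW,Lyu2}; the underlying barrier idea goes back to Trudinger \cite{Trudinger}. Lemma \ref{pog} is a variant of the Pogorelov type estimates in \cite{CW,Lyu3}.

Section 2 collects algebraic preliminaries. Section 3 reduces Theorem \ref{thm3} to a bound for $u_{\nu\nu}$ on the boundary. The Kato inequality is proved in Section 4 and applied in Section 5. Section 6 bounds $u_{\nu\nu}$ and finishes the proofs. Dependence of constants on $n$ and $k$ is not indicated, and constants depending on nothing else are called universal.

\medskip
\noindent\textbf{Notation.}

\noindent 1. $x=(x',x_n)$, and Greek indices run from $1$ to $n-1$.

\noindent 2. $X:Y=\tr(XY)$, $|X|$ is the Frobenius norm, and $X(\xi,\zeta)=\xi^TX\zeta$.

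\noindent 3. For a symmetric $3$-tensor $T$, $T(\xi)$ is the matrix $T(\xi,\cdot,\cdot)$.

\noindent 4. For a vector field $\tau$, $u_{(\tau)}=\tau\cdot Du$ and $u_{(\tau)(\tau)}=(u_{(\tau)})_{(\tau)}$.

\noindent 5. Eigenvalues are ordered by $\lambda_1\geq\dots\geq\lambda_n$. In $\sigma_{j;i}$ and $\sigma_{j;il}$ the entries listed after the semicolon are deleted.

\noindent 6. $\nu$ is the interior unit normal of $\partial\Omega$.

\section{Preliminaries}

\begin{lemma}\label{approx}
Let $0\leq f\in C^0(\Omega_0)$ be regular in an open set $U\subset\Omega_0$. Then $f$ is a locally uniform limit of smooth positive functions $f_j$ which, on each compact subset of $U$ and for large $j$, satisfy \eqref{H} with $A$ independent of $j$.
\end{lemma}
\begin{proof}
Let $p=k-1$, $(2k-2)/3$, $k$ in the cases $(i)$, $(ii)$, $(iii)$, respectively. Let $h$ be the mollification of $f^{1/p}+1/j$ at scale $1/j$, and put $f_j=h^p$. Then $F=h^\theta$ with $\theta=p/k\geq1/2$. Case $(iii)$ is immediate. In the other cases Taylor's formula gives $|Dh|^2\leq Ch$. Hence $|DF|\leq C$, and case $(i)$ follows from
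\[
F_{ee}=\theta h^{\theta-1}\big(h_{ee}-(1-\theta)h_e^2/h\big),\qquad|e|=1.
\]
In case $(ii)$ it suffices to prove the following endpoint of \cite[Lemma 2.1]{Lyu}:
\begin{equation}\label{2.1}
h_{ee}-\frac{h_e^2}{2h}\geq-Ch^{1/3}.
\end{equation}
We may assume that $h$ is small at the point considered. For $|t|\leq h^{1/3}$ we have
$0\leq h+h_et+\frac12(h_{ee}+Ch^{1/3})t^2$.
If $|h_e|\geq2h^{2/3}$, take $t=-2h/h_e$. Otherwise $h_e^2/h\leq4h^{1/3}$, and we add the inequalities for $t=\pm h^{1/3}$.
\end{proof}

In the rest of this section all constants are universal. For $H\in\Gamma_k$ write $\sigma_j=\sigma_j[H]$ and
\[
S:=\big(\sigma_k^{ij}[H]\big),\qquad\cS:=\tr S=(n-k+1)\sigma_{k-1},\qquad G:=S/\cS.
\]
The next facts are standard; see \cite{Garding,CNS,HS,Wang2009}.

\begin{proposition}\label{std}
The cone $\Gamma_k$ is a convex component of $\{\sigma_k>0\}$. For $j\leq k$, the quotient $q_j:=\sigma_j/\sigma_{j-1}$ is concave and nondecreasing on it. If $H\in\Gamma_k$, then $|H|\leq\sigma_1$, the restriction of $H$ to any hyperplane lies in $\Gamma_{k-1}$, $S$ is positive definite, and $S:Y\geq0$ for all $Y\in\overline{\Gamma_k}$. Moreover,
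\begin{gather}
|\lambda_i|\leq n\lambda_k\quad(i\geq k),\qquad\sigma_l\geq\lambda_1\cdots\lambda_l\quad(l<k),\label{2.2}\\
\cS\geq c\,\sigma_l^{\frac1{k-l}}\sigma_k^{\frac{k-l-1}{k-l}}\quad(0\leq l<k).\label{2.3}
\end{gather}
\end{proposition}

By G{\aa}rding's theorem, $\sigma_k[H+tX]=\sigma_k\prod_{i=1}^k(1+t\mu_i)$ with real $\mu_i$, for every symmetric $X$. Let primes denote derivatives at $H$ in the direction $X$. Define the nonnegative quadratic forms
\[
\|X\|^2:=-(\log\sigma_k)''=\sum\mu_i^2,\qquad
\cQ(X):=\min_{t\in\mathbb R}\|X-tH\|^2=\frac{k-1}k\Big(\frac{\sigma_k'}{\sigma_k}\Big)^2-\frac{\sigma_k''}{\sigma_k}.
\]
The factorization shows that
\begin{equation}\label{2.4}
H\pm X\in\overline{\Gamma_k}\quad\text{if }\|X\|\leq1.
\end{equation}
Since $\sigma_k=\sigma_2q_3\cdots q_k$, and since $q_j''$ is unchanged when a multiple of $H$ is added to $X$,
\begin{equation}\label{2.5}
\frac S{\sigma_k}=\frac{\sigma_1\mathbf I_n-H}{\sigma_2}+\sum_{j=3}^k\frac{Dq_j}{q_j},\qquad
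\cQ(X)\geq\sum_{j=3}^k\frac{-q_j''}{q_j}.
\end{equation}

\begin{lemma}\label{alg}
Let $H\in\Gamma_k$, $|\bn|=1$, $\Pi=\mathbf I_n-\bn\bn^T$ and $\ell=\Pi:H$. Then
\begin{gather}
|H\Pi|^2\leq2\ell\sigma_1,\qquad G(\bn,\bn)\leq C\ell/\sigma_1;\label{2.6}\\
|X\Pi|^2\leq\sigma_2\cQ(X)\quad\text{if }\Pi:X=0;\label{2.7}\\
|X|^2\leq\sigma_2\|X\|^2\leq C\sigma_2\cQ(X)\quad\text{if }\tr X=0;\label{2.8}\\
\sigma_k\cQ(HJ-JH)\leq C|J|^2\cS\sigma_1\quad\text{if }J^T=-J.\label{2.9}
\end{gather}
If $k\geq3$ and $H=\operatorname{diag}(\lambda)$, then also
\begin{equation}\label{2.10}
\lambda_1\xi_1^2+\lambda_2\leq C\ell\quad\text{for all }\xi\perp\bn,\ |\xi|\leq1.
\end{equation}
\end{lemma}
\begin{proof}
Put $N(X)=|\Pi X\Pi|^2+2|\Pi X\bn|^2\geq|X\Pi|^2$. Then
\[
0<q:=\sigma_2/\ell=H(\bn,\bn)+\ell/2-N(H)/(2\ell),
\]
which gives the first inequality in \eqref{2.6}. If $\Pi:X=0$, then $-q''=N(X)/\ell$ in each direction $X-tH$. As $\sigma_k=\ell\,q\,q_3\cdots q_k$ is a product of concave functions, \eqref{2.7} follows. If $\tr X=0$, then $-q_2''=|X|^2/\sigma_1$, which gives the first inequality in \eqref{2.8}. Also $|t|\leq\|X-tH\|$, by taking traces in \eqref{2.4}. Since $\|H\|^2=k$, the second inequality follows. For \eqref{2.9}, differentiate the constant $\sigma_k[e^{-tJ}He^{tJ}]$ twice.

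Let $k\geq3$. The restriction of $H$ to $\bn^\perp$ lies in $\Gamma_2$, so its norm is at most $\ell$. Interlacing gives $\lambda_2\leq\ell$, and $\lambda_1\xi_1^2\leq H(\xi,\xi)+n\lambda_2$. This proves \eqref{2.10}. Taking $\xi$ parallel to $\Pi e_1$ yields $\lambda_1(1-\bn_1^2)\leq C\ell$. By \eqref{2.2}, $G^{11}\leq C\lambda_k/\lambda_1$. Hence $G(\bn,\bn)\leq G^{11}+1-\bn_1^2\leq C\ell/\sigma_1$. For $k=2$ we have $G(\bn,\bn)=\ell/((n-1)\sigma_1)$.
\end{proof}

\begin{lemma}\label{room}
Let $Y\in\overline{\Gamma_k}$, $\tr Y\leq R$, and $\Pi_0=\mathbf I_n-e_ne_n^T$. Then
\[
\Pi_0\big(Y-cR^{-1}Y^2\big)\Pi_0+3R\,e_ne_n^T\in\overline{\Gamma_k}.
\]
\end{lemma}
\begin{proof}
We may assume $Y\in\Gamma_k$ and $R=1$. Let $Y'=(Y_{\alpha\beta})$, $y=(Y_{\alpha n})$, $P=\sigma_{k-1}[Y']$, and $S'=(\sigma_{k-1}^{\alpha\beta}[Y'])$. We have
\[
0<\sigma_k[Y]=Y_{nn}P+\sigma_k[Y']-S'(y,y),\qquad S':Y'^2=P\tr Y'-k\sigma_k[Y'].
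\]
Therefore $\sigma_k[Y']\geq-P$ and
\begin{equation}\label{2.11}
S':Y'^2+kS'(y,y)\leq CP.
\end{equation}
Let $w$ be one of the $n$ vectors $\Pi_0Ye_i\in\mathbb R^{n-1}$. The sum of the matrices $ww^T$ is $Y'^2+yy^T$, the tangential block of $Y^2$. So $S'(w,w)\leq CP$. The functions $\sigma_j$ are affine in rank one directions, and $(\sigma_k^{\alpha\beta}[Y'])=P\mathbf I_{n-1}-Y'S'$. Hence
\[
\sigma_k\big[\operatorname{diag}(Y'-sww^T,3)\big]\geq2P-CsP>0\quad\text{for }0\leq s\leq c.
\]
At $s=0$ this matrix lies in $\Gamma_k$, because it dominates the average of $Y$ and its reflection in $\{x_n=0\}$. Thus it lies in $\Gamma_k$ for $s=c$. Now average over $w$.
\end{proof}

\section{Reduction to the boundary second-order normal estimate}

In Sections 3, 5 and 6.1 we assume the hypotheses of Theorem \ref{thm3}, and constants depend on the quantities listed there. Put $H=D^2u$, $T=D^3u$, $g=f^{1/(k-1)}$ and $\cL w=G:D^2w$. By \eqref{H} and \eqref{2.3},
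\begin{equation}\label{3.1}
f+|Df|\leq C\cS,\qquad\sigma_1^{1/(k-1)}g^{k-2}\leq C\cS.
\end{equation}
Let $\tau(x)=\xi+Jx$, with $\xi$ and $J=-J^T$ bounded. Its flow consists of rigid motions, which commute with $\sigma_k[D^2\cdot]$. Differentiating the equation along the flow gives $\cS\cL u_{(\tau)}=f_{(\tau)}$ and, by \eqref{H},
\begin{equation}\label{3.2}
\cS\cL u_{(\tau)(\tau)}=f\cQ(X)+kF^{k-1}F_{(\tau)(\tau)}\geq f\cQ(X)-Cg^{k-2},
\end{equation}
where $X=D^2u_{(\tau)}=T(\tau)+HJ-JH$.

For $y\in\partial\Omega\cap B_{3r}(x_0)$ define
\[
v=v_y:=d-K_0d^2+\beta|x-y|^2.
\]
By strict $(k-1)$-convexity we can fix $K_0$ large, and then $\beta$ and $r_0<r/4$ small, so that $-D^2v-\beta\mathbf I_n\in\Gamma_k$ in $\overline\Omega\cap B_{r_0}(y)$. In this set we then have
\begin{equation}\label{3.3}
\cL v\leq-\beta,\qquad v\geq d/2+\beta|x-y|^2,\qquad|Dv-\nu(y)|\leq C|x-y|.
\end{equation}
For $s\leq s_0:=\beta r_0^2/2$ define the cap $\omega_s:=\{x\in\Omega\cap B_{r_0}(y):v<s\}$. Its boundary lies in $\partial\Omega\cup\{v=s\}$.

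When working at $y$, we take $y=0$ and $\nu(0)=e_n$, and write $\partial\Omega$ as $x_n=\rho(x')$. As in \cite{ITW}, set
\[
\tau_\alpha(x):=e_\alpha+J_\alpha x,\qquad J_\alpha:=\sum_\mu\rho_{\alpha\mu}(0)\big(e_ne_\mu^T-e_\mu e_n^T\big).
\]
Then $\tau_\alpha\cdot\tau_\mu=\delta_{\alpha\mu}+O(v)$ in the cap.

\begin{lemma}\label{first}
We have $|Du|\leq C$ in $\Omega\cap B_{2r}(x_0)$. On $\partial\Omega\cap B_{3r/2}(x_0)$ we have $|H\xi|\leq C$ for unit tangent vectors $\xi$. If $y=0\in\partial\Omega\cap B_r(x_0)$, then
\begin{equation}\label{3.4}
|u_\alpha(x)-u_\alpha(0)|\leq C|x|\quad\text{in }\omega_{s_0},
\end{equation}
and there are affine functions $h_\alpha(x')$ with bounded coefficients such that
\begin{equation}\label{3.5}
\big|u_{(\tau_\alpha)(\tau_\alpha)}-h_\alpha\big|\leq C|x|^2+C|H(x)||x|^4\quad\text{on }\partial\Omega\cap\overline{\omega_{s_0}}.
\end{equation}
\end{lemma}
\begin{proof}
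Let $w=u-\varphi$. Since $|\cL w|\leq C$, comparison gives $|w|\leq Cv_y$. Taking for $y$ the nearest boundary point, we get $|w|\leq Cd$. We use the interior gradient estimate of Chou-Wang \cite[Theorem 3.2]{CW}: a $k$-admissible solution in $B_1$ has $|Du(0)|$ bounded in terms of $\sup|u|$ and $\|f^{1/k}\|_{C^{0,1}}$. Applied to $z\mapsto(u(x+\delta z)-u(x))/\delta$ with $\delta=\min\{d(x),r_0\}/2$, it gives $|Du(x)|\leq C$.

Let $\tau=\tau_\alpha$ and $\phi=(x_n-\rho)_{(\tau)}\in C^{2,1}$. On $\partial\Omega$, $\phi=O(|x|^2)$ and the field $\xi=\tau-\phi e_n$ is tangential, so $w_{(\tau)}=O(|x|^2)$ there. Since $|\cL w_{(\tau)}|\leq C$, we obtain $|w_{(\tau)}|\leq Cv$. This gives \eqref{3.4} and $|u_{\alpha n}(0)|\leq C$. The derivatives $u_{\alpha\mu}(0)$ are bounded by differentiating the boundary condition.

On $\partial\Omega$ we have $w_{(\xi)(\xi)}=0$, so the bounds just proved give
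\[
w_{(\tau)(\tau)}=\phi_{(\xi)}w_n+O(|\phi|)+\phi^2w_{nn}.
\]
Along $\partial\Omega$, the function $\phi_{(\xi)}$ is $C^{1,1}$ and vanishes at $0$, and $w_n$ is Lipschitz. Since $\varphi_{(\tau)(\tau)}\in C^{1,1}$, \eqref{3.5} follows.
\end{proof}

\begin{lemma}\label{pog}
Let $D$ be a bounded open set, and let $u\in C^4(D)\cap C^2(\overline D)$ be a $k$-admissible solution of $\sigma_k[D^2u]=f$, with \eqref{H} in $D$. Let $\eta\in C^2(\overline D)$ be $k$-convex and positive in $D$. Then
\[
\sup_D\eta^6\Delta u\leq C\Big(1+\sup_{\partial D}\eta^6\Delta u\Big),
\]
where $C$ depends only on upper bounds for $A$, $\operatorname{diam}D$, $\sup|Du|$ and $\|\eta\|_{C^1}$.
\end{lemma}
\begin{proof}
Let $D\subset B_R$, $|Du|\leq K$, $b=R^{-2}$, and $0<a\leq1/(6K^2)$. It suffices to bound $\eta^3\Delta u$ at an interior maximum point of
\[
\log\Delta u+6\log\eta+\tfrac a2|Du|^2+\tfrac b2|x|^2.
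\]
At that point assume that $H$ is diagonal and $\sigma_1=\Delta u\geq1$. We have
\begin{equation}\label{3.6}
w_i:=(\Delta u)_i/\sigma_1=-6\eta_i/\eta-au_i\lambda_i-bx_i.
\end{equation}
Put $I_i=\cS^{-1}\sum_{l\neq i}\sigma_{k-2;il}u_{lli}^2$. Since $f\cQ(X)\geq\sum_{i\neq l}\sigma_{k-2;il}X_{il}^2$, \eqref{3.1} and \eqref{3.2} give $\cL\Delta u\geq2\sum I_i-C$. As $\cL\eta\geq0$,
\begin{equation}\label{3.7}
0\geq b-Ca-\frac C{\sigma_1}+\sum_iR_i,\qquad R_i:=\frac{2I_i}{\sigma_1}+G^{ii}\Big(a\lambda_i^2-w_i^2-\frac{6\eta_i^2}{\eta^2}\Big).
\end{equation}
The differentiated equation reads $G^{ii}(\Delta u)_i-f_i/\cS=\sum_l(G^{ii}-G^{ll})u_{lli}$, and $S^{ii}-S^{ll}=\sigma_{k-2;il}(\lambda_l-\lambda_i)$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{3.8}
\big(G^{ii}(\Delta u)_i-f_i/\cS\big)^2\leq I_i\sum_l(G^{ii}-G^{ll})(\lambda_l-\lambda_i)\leq I_i\big(G^{ii}\sigma_1+n|\lambda_i|\big).
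\end{equation}

\textbf{Case 1:} $3n|\lambda_i|\leq G^{ii}\sigma_1$. By \eqref{3.8}, $2I_i/\sigma_1\geq\frac32G^{ii}w_i^2-C|w_i|/\sigma_1$. By \eqref{3.6}, $6\eta_i^2/\eta^2\leq\frac12(w_i^2+a^2K^2\lambda_i^2+b)$. Thus $R_i\geq-\frac b2G^{ii}-Ca-C/(\eta\sigma_1)$.

\textbf{Case 2:} $3n|\lambda_i|>G^{ii}\sigma_1$. By \eqref{3.6}, $R_i\geq G^{ii}(\frac a2\lambda_i^2-C\eta^{-2})$. This is negative only if $|\lambda_i|\leq C_a/\eta$, and then $G^{ii}\leq C_a/(\eta\sigma_1)$. Thus $R_i\geq-C_a/(\eta^3\sigma_1)$.

Now \eqref{3.7} gives $0\geq b/2-Ca-C_a/(\eta^3\sigma_1)$. Fixing $a$ small finishes the proof.
\end{proof}

Taking $\eta=2s-v$, we obtain for $2s\leq s_0$
\begin{equation}\label{3.9}
\sup_{\omega_s}\Delta u\leq C\Big(s^{-6}+\sup_{\partial\Omega\cap\overline{\omega_{2s}}}\Delta u\Big),
\end{equation}
with $C$ independent of $s$. So Theorem \ref{thm3} reduces to a bound on the boundary.

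\section{A Kato inequality for the tangential trace}

This section is purely algebraic, and its constants are universal. We first quantify the concavity of $q_j$ at all scales of the eigenvalues. We use the recursion of Marcus-Lopes \cite{ML}, which Huisken-Sinestrari \cite{HS} also used to obtain strict concavity.

\begin{lemma}\label{quot}
Let $j\geq3$ and $H=\operatorname{diag}(\lambda)\in\Gamma_j$. Put $\cE(X)=-q_j''$ and $w_i=\lambda_j^2/\max\{\lambda_i,\lambda_j\}^2$. Then $\partial q_j/\partial\lambda_i\leq Cw_i$, and
\begin{align}
\max\{w_i,w_l\}X_{il}^2&\leq C\max\{\lambda_i,\lambda_l,\lambda_2\}\,\cE(X)&&(i\neq l),\label{4.1}\\
\big(X_{ii}-\lambda_iX_{pp}/\lambda_p\big)^2&\leq C\lambda_p\,\cE(X)&&(p<j\leq i).\label{4.2}
\end{align}
\end{lemma}
\begin{proof}
The first claim follows from $\partial_iq_j=(\sigma_{j-1;i}^2-\sigma_{j;i}\sigma_{j-2;i})/\sigma_{j-1}^2$, by estimating each monomial with \eqref{2.2} for the cone $\Gamma_j$.

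By continuity we may assume that the $\lambda_i$ are distinct. For a function $q$ that is symmetric in $\lambda_i$ and $\lambda_l$, put $\gamma_{il}(q)=(\partial_iq-\partial_lq)/(\lambda_l-\lambda_i)$. This is nonnegative if $q$ is concave. With $x=(X_{11},\dots,X_{nn})$,
\[
\cE(X)=-D^2q_j(\lambda)(x,x)+\sum_{i\neq l}\gamma_{il}(q_j)X_{il}^2.
\]
Let $r_m=\sigma_{j-1;m}/\sigma_{j-2;m}>0$. Then $\lambda_m+r_m>0$ and
\[
jq_j=\sum_m\frac{\lambda_mr_m}{\lambda_m+r_m}.
\]
The function $ab/(a+b)$ is concave and nondecreasing on $\{a+b>0\}$, so each summand is concave. Hence, with $\theta_m=\lambda_m^2/(j(\lambda_m+r_m)^2)$,
\begin{equation}\label{4.3}
-D^2q_j\geq-\theta_mD^2r_m,\qquad\gamma_{il}(q_j)\geq\theta_m\gamma_{il}(r_m)\quad(m\neq i,l).
\end{equation}
Since $r_m$ is the quotient $q_{j-1}$ of the remaining variables, we can iterate \eqref{4.3}. We delete, in increasing order, the indices of a set $I\subset\{1,\dots,j\}$ with $j-2$ elements. By \eqref{2.2}, a quotient $q_h$ on $\Gamma_h$ is at most $C$ times the $h$-th largest variable. So $r_m\leq C\lambda_j$ and $\theta_m\geq c$ whenever an index $m<j$ is deleted. We end with $q_2(\mu)$, where $\mu=(\lambda_i)_{i\notin I}$, and
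\begin{equation}\label{4.4}
-D^2q_2(\mu)(x,x)\geq\frac1{\sigma_1(\mu)}\min_t\sum_{i\notin I}(x_i-t\lambda_i)^2,\qquad\gamma_{il}(q_2)=\frac1{\sigma_1(\mu)}.
\end{equation}

Take $I=\{1,\dots,j-1\}\setminus\{p\}$. Then $\sigma_1(\mu)\leq n\lambda_p$, and $|\lambda_i|\leq n\lambda_p$ for $i\geq j$. Thus \eqref{4.4} gives \eqref{4.2}. With $p=\min\{l,j-1\}$ it also gives \eqref{4.1} when $l<i$ and $i\geq j$.

If $l<i<j$, take $I=\{1,\dots,j\}\setminus\{l,i\}$. When the last index $j$ is deleted, we have $r_j=q_2(\mu)\leq C\lambda_i$, so $\theta_j\geq cw_i$. As $\sigma_1(\mu)\leq n\lambda_l$, we get $\gamma_{il}(q_j)\geq cw_i/\lambda_l$. This is \eqref{4.1}.
\end{proof}

\begin{lemma}[Kato inequality]\label{kato}
Let $H$, $\bn$, $\Pi$, $\ell$ be as in Lemma \ref{alg}. Let $\tau_1,\dots,\tau_{n-1}\perp\bn$ satisfy $|\tau_\alpha\cdot\tau_\mu-\delta_{\alpha\mu}|\leq c_0(\ell/\sigma_1)^{1/2}$, where $c_0$ is small and universal. Let $T$ be a symmetric $3$-tensor and $Z:=\sum_\alpha T(\tau_\alpha)\tau_\alpha$. Then
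\[
S(\bn,\bn)(Z\cdot\bn)^2\leq C\ell\sigma_k\sum_\alpha\cQ\big(T(\tau_\alpha)\big)+C\cS|\Pi Z|^2.
\]
\end{lemma}
\begin{proof}
We treat separately the nonnegative summands of $S$ in \eqref{2.5}.

\medskip
\textbf{Step 1:} \emph{the factor $\sigma_2$.}
Let $\cA=\sum\tau_\alpha\tau_\alpha^T$. Then $|\cA-\Pi|\leq Cc_0(\ell/\sigma_1)^{1/2}$, and $\cA:H\geq\ell/2$ by \eqref{2.6}. Write $T(\tau_\alpha)=t_\alpha H+E_\alpha$ with $\Pi:E_\alpha=0$. By the symmetry of $T$,
\[
Z\cdot\tau_\alpha=\cA:T(\tau_\alpha)=t_\alpha\cA:H+(\cA-\Pi):E_\alpha.
\]
Hence $|t_\alpha|\leq C|\Pi Z|/\ell+C|E_\alpha\Pi|/\sqrt{\ell\sigma_1}$. By \eqref{2.6} and \eqref{2.7},
\[
|Z|^2\leq C\sum_\alpha\big(t_\alpha^2\ell\sigma_1+|E_\alpha\Pi|^2\big)\leq C\frac{\sigma_1}\ell|\Pi Z|^2+C\sigma_2\sum_\alpha\cQ\big(T(\tau_\alpha)\big).
\]
The first summand in \eqref{2.5} contributes $\sigma_k\ell/\sigma_2$ to $S(\bn,\bn)$, and $\sigma_k\sigma_1/\sigma_2\leq\cS$. So this summand obeys the required bound. For $k=2$ the proof is finished.

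\medskip
\textbf{Step 2:} \emph{the factors $q_j$, $3\leq j\leq k$.}
Let $H$ be diagonal. In the notation of Lemma \ref{quot}, put $\cE_T=\sum_\alpha\cE(T(\tau_\alpha))$. Let $\xi,\zeta\perp\bn$ be bounded and $X=T(\xi)$. Since $\cE$ is a nonnegative quadratic form, $\cE(X)\leq C\cE_T$. We claim that, for every $i$,
\begin{align}
w_i\big(X(\zeta,e_i)-\zeta_iX_{ii}\big)^2&\leq C\ell\cE_T,\label{4.5}\\
w_i\zeta_i^2X_{ii}^2&\leq C\ell\cE_T+CX_{jj}^2.\label{4.6}
\end{align}
For \eqref{4.5} we bound $w_i\zeta_l^2X_{il}^2$, $l\neq i$, by \eqref{4.1}. If $i\geq2$, then $\max\{\lambda_i,\lambda_l,\lambda_2\}\zeta_l^2\leq C\ell$ by \eqref{2.10}. If $i=1$, then $\lambda_1w_1/w_l\leq\lambda_2\leq C\ell$.

Next, \eqref{4.2} gives
\begin{equation}\label{4.7}
\big(X_{jj}-\sqrt{w_i}\,X_{ii}\big)^2\leq C\lambda_i\cE_T\qquad(i\leq j).
\end{equation}
Since $\lambda_i\zeta_i^2\leq C\ell$, this proves \eqref{4.6} for $i\leq j$. For $i>j$, use \eqref{4.2} with $p=2$, and then \eqref{4.7} with the index $2$.

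\medskip
\textbf{Step 3:} \emph{the entry $X_{jj}$.}
Concavity alone does not control this entry, because $\cE(H)=0$. We use the symmetry of $T$. Choose distinct $i,i'\in\{1,2,3\}$ with $\bn_i^2+\bn_{i'}^2\leq2/3$. Put $\zeta=\Pi e_i$. Then $\zeta_i\geq1/3$, so $\lambda_i\leq C\ell$ by \eqref{2.10}.

Suppose first that $\xi_i=0$. Applying \eqref{4.5} to $T(\zeta)$ and the vector $\xi$, we get $w_iT(\xi,\zeta,e_i)^2\leq C\ell\cE_T$. Applying it to $X=T(\xi)$ and the vector $\zeta$, we deduce $w_iX_{ii}^2\leq C\ell\cE_T$. Now \eqref{4.7} gives
\begin{equation}\label{4.8}
T(\xi,e_j,e_j)^2\leq C\ell\cE_T.
\end{equation}
The same holds if $\xi_{i'}=0$. The Gram determinant of $\Pi e_i$ and $\Pi e_{i'}$ is $1-\bn_i^2-\bn_{i'}^2\geq1/3$. So every bounded $\xi\perp\bn$ is a sum of two bounded vectors of these two types, and \eqref{4.8} holds for all such $\xi$.

By \eqref{4.5}, \eqref{4.6} and \eqref{4.8}, we have $Dq_j(Z,Z)\leq C\sum w_iZ_i^2\leq C\ell\cE_T$. Hence
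\[
Dq_j(\bn,\bn)(Z\cdot\bn)^2\leq C\ell\cE_T+2\tr(Dq_j)|\Pi Z|^2.
\]
Multiply by $\sigma_k/q_j$, sum over $j$, and use \eqref{2.5} and Step 1.
\end{proof}

\section{The local estimate of the tangential trace}

We work at $y=0\in\partial\Omega\cap B_r(x_0)$. For $x$ near $0$, let $\bn=e_n+O(|x|)$ be the unit normal to the span of the $\tau_\alpha(x)$. Put $\Pi=\mathbf I_n-\bn\bn^T$ and $\ell(x)=\Pi:H(x)$.

\begin{proposition}\label{trace}
For every $\delta\in(0,1)$ there exist $m_\delta\geq3$ and $s_\delta>0$ with the following property. Let $s\leq s_\delta$, $t=s^{m_\delta}$, and $M\geq t^{-2}$. If $\Delta u\leq M$ in $\omega_s$, then
\[
\ell\leq C\delta Mt\quad\text{in }\overline{\omega_t},
\]
where $C$ is independent of $\delta$, $s$ and $M$.
\end{proposition}
\begin{proof}
Let $\gamma=c_1\delta$, with $c_1<1$ to be fixed, and $m_\delta=1+2/\gamma$. We take $s_\delta$ to be a small multiple of $\delta$, so that $\delta Mt$ is large. Define
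\[
W:=\sum_\alpha u_{(\tau_\alpha)(\tau_\alpha)}=\sum_\alpha\big(H(\tau_\alpha,\tau_\alpha)+J_\alpha\tau_\alpha\cdot Du\big),\qquad\Phi(v):=\delta t\Big(1+\frac vt\Big)^{1+\gamma}.
\]
By \eqref{2.6},
\begin{equation}\label{5.1}
|W-\ell|\leq C+Cv\sqrt{\ell M}\leq\ell/2+C+CMv^2.
\end{equation}
So it suffices to show that $W\leq M\Phi(v)$ in $\omega_s$. This holds on $\partial\Omega$, by \eqref{3.5} and $\Phi\geq\delta(t+v)$. It holds on $\{v=s\}$, because $W\leq CM$ and $\Phi(s)\geq\delta/s$.

Suppose that $W/\Phi(v)$ has a maximum $\Lambda>M$ at an interior point. There, put $P=\Lambda\Phi'(v)\geq\delta M$. Then
\[
W=\frac{P(t+v)}{1+\gamma},\qquad DW=PDv,\qquad\Lambda\Phi''=\frac{\gamma P}{t+v}.
\]
By \eqref{5.1}, $\ell$ is comparable to $P(t+v)$. In particular $\ell\geq1$ and $\sigma_1\geq1$. Also $v^2\sigma_1/\ell\leq Cs/\delta$ is small, so Lemma \ref{kato} applies.

Put $I=(f/\cS)\sum_\alpha\cQ(D^2u_{(\tau_\alpha)})$. By \eqref{3.3} we have $|Dv-\bn|^2\leq Cv$. Thus \eqref{3.1}--\eqref{3.3} give
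\begin{equation}\label{5.2}
0\geq\cL\big(W-\Lambda\Phi(v)\big)\geq I-C+\beta P-\frac{\gamma P}{t+v}\big(2G(\bn,\bn)+Cv\big).
\end{equation}
With $Z=\sum T(\tau_\alpha)\tau_\alpha$, we have
\[
PDv=DW=Z+\sum_\alpha\big(2J_\alpha^TH\tau_\alpha+HJ_\alpha\tau_\alpha+J_\alpha^2Du\big).
\]
By \eqref{2.6}, it follows that
\[
P\leq2|Z\cdot\bn|+C\sigma_1,\qquad|\Pi Z|^2\leq C(P^2v+\ell\sigma_1)\leq C\ell(P+M).
\]
Lemma \ref{kato}, \eqref{2.9}, and the bound $G(\bn,\bn)\sigma_1^2\leq C\ell M$ now yield
\[
G(\bn,\bn)P^2\leq C\ell(I+P+M),\quad\text{that is,}\quad\frac{P\,G(\bn,\bn)}{t+v}\leq C(I+P+M).
\]
Inserting this in \eqref{5.2}, we find
\[
0\geq(1-C\gamma)I+(\beta-C\gamma)P-C\gamma M-C.
\]
Since $\gamma M\leq c_1P$ and $P$ is large, this is impossible once $c_1$ is small.
\end{proof}

\section{The boundary second-order normal estimate}

\subsection{The a priori estimate}

\begin{proposition}\label{normal}
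There exist $s_1>0$ and $N$ with the following property. Let $y=0\in\partial\Omega\cap B_r(x_0)$, $s\leq s_1$, and $M=\lambda_1(H(0))$. Suppose that
\begin{equation}\label{6.1}
\lambda_1(H(x))\leq M\big(1+L(x)+|x|^2/s\big)\quad\text{on }\partial\Omega\cap\overline{\omega_{2s}},
\end{equation}
where $L$ is linear and $|DL|\leq s^{-1/2}$. Then $M\leq s^{-N}$.
\end{proposition}
\begin{proof}
Let $\delta>0$ be small; it is fixed in Step 5. The constants $c$ and $C$ below do not depend on $\delta$, $s$ or $M$. Put $t=s^{m_\delta}$ and $N=2m_\delta$, let $s_1$ be small depending on $\delta$, and suppose that $M>t^{-2}$. By \eqref{6.1}, \eqref{3.9} and Proposition \ref{trace},
\begin{equation}\label{6.2}
\Delta u\leq CM\quad\text{in }\omega_s,\qquad\ell\leq C\delta Mt\quad\text{in }\overline{\omega_t}.
\end{equation}

\textbf{Step 1:} \emph{the frozen operator.}
Let $e$ be a unit vector with $H(0)e=Me$ and $e\cdot e_n\geq0$. By Lemma \ref{first}, $|e-e_n|\leq C/M$. Let $G_0=G(0)$, and let $P_0=\mathbf I_n-ee_n^T/(e\cdot e_n)$ be the projection onto $\{x_n=0\}$ along $e$. Then
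\begin{equation}\label{6.3}
G_0=a+e\zeta^T+\zeta e^T+\varepsilon ee^T,\quad a=P_0G_0P_0^T,\quad\zeta=\frac{P_0G_0e_n}{e\cdot e_n},\quad\varepsilon=\frac{G_0^{nn}}{(e\cdot e_n)^2}.
\end{equation}
By \eqref{2.6}, $\varepsilon\leq C/M$. The vector $\zeta$ is tangential, and $|\zeta|+|a-\Pi_0G_0\Pi_0|\leq C\sqrt\varepsilon$. After a rotation of $x'$ we have $a=\sum a_\alpha e_\alpha e_\alpha^T$ with $a_\alpha\geq0$. Set $a_n=\varepsilon$, $\tau_n\equiv e$, and
\[
\cA(x):=\sum_{i=1}^na_i\tau_i\tau_i^T,\qquad W:=\sum_{i=1}^na_iu_{(\tau_i)(\tau_i)}=\cA:H+b\cdot Du.
\]
Here $b(x)=\kappa e_n+\mathsf Bx$, with $\kappa=\sum a_\alpha\rho_{\alpha\alpha}(0)$ and $\mathsf B=\sum a_\alpha J_\alpha^2$. The matrix $\mathsf B$ is symmetric and commutes with $\Pi_0$. Since $\cL v(0)\leq-\beta$ and $\varepsilon$ is small, $\kappa\geq\beta/2$. With $Z:=\sum a_iT(\tau_i)\tau_i$, we have
\begin{equation}\label{6.4}
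DW=Z+2\sum_\alpha a_\alpha J_\alpha^TH\tau_\alpha+Hb+\mathsf BDu.
\end{equation}
If $k=2$, then $(n-1)G_0=\mathbf I_n-H(0)/\Delta u(0)$, and \eqref{2.6} gives
\begin{equation}\label{6.5}
|(n-1)a-\Pi_0|\leq C\sqrt\varepsilon\qquad(k=2).
\end{equation}

We claim that, for all $Y\in\overline{\Gamma_k}$ with $\tr Y\leq R$,
\begin{equation}\label{6.6}
cR^{-1}\cA(x):Y^2\leq\cA(x):Y+CR\big(\varepsilon+|x|^2\big).
\end{equation}
Pairing the matrix in Lemma \ref{room} with $G_0$ gives
\[
cR^{-1}|YV|^2\leq\tr(V^TYV)+CR\varepsilon,\qquad V=\Pi_0G_0^{1/2}.
\]
Since $|Y|\leq R$, Cauchy's inequality shows that this persists, with other constants, if $V$ is replaced by any $V'$ and $\varepsilon$ by $\varepsilon+|V-V'|^2$. Thus it holds for $V=P_0G_0^{1/2}$. Both sides depend only on $VV^T=a$, so it holds for the matrix with columns $\sqrt{a_\alpha}e_\alpha$ and $0$. Passing to the matrix with columns $\sqrt{a_i}\tau_i(x)$ proves \eqref{6.6}.

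\medskip
\textbf{Step 2:} \emph{a first-order lower bound.}
Let $h=\sum a_\alpha h_\alpha$, with $h_\alpha$ from \eqref{3.5}. Put $\tilde h(x')=h(x')-\mathsf B\Pi_0x\cdot Du(0)$ and $p=D\tilde h$. By \eqref{3.4},
\begin{equation}\label{6.7}
h-b\cdot Du=\tilde h-\kappa u_n+O(v),\qquad\tau_\alpha\cdot(Dh-\mathsf BDu)=p_\alpha+O(|x|)
\end{equation}
in $\omega_{s_0}$. We claim that
\begin{equation}\label{6.8}
h-b\cdot Du\geq c\,a(p,p)-C(\varepsilon+v)\quad\text{in }\omega_{s_0}.
\end{equation}
Consider $\phi=\tilde h-\kappa u_n+\Lambda v$, with $\Lambda$ a large constant. Then $\cL\phi<0$, and $\phi>\phi(0)$ on $\{v=s_0\}$. So $\phi$ attains its minimum over $\overline{\omega_{s_0}}$ at a point $z\in\partial\Omega$, and $\Lambda|z|^2\leq C$. From $\phi_\nu(z)\geq0$ and Lemma \ref{first} we get $|H(z)|\leq C\Lambda$.

Let $O$ be the rotation in the plane of $e_n$ and $\nu(z)$ that takes $e_n$ to $\nu(z)$, and let $Y=O^TH(z)O$. Then $|\tau_\alpha(z)-Oe_\alpha|\leq C|z|^2$ and $|H(z)Oe_\alpha|\leq C$. By \eqref{3.5} and \eqref{6.7},
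\[
\phi(z)\geq a:Y+(\beta\Lambda-C)|z|^2,
\]
where $C$ is independent of $\Lambda$. Fix $\Lambda$ with $\beta\Lambda-C\geq1$. The tangential derivatives of $\phi$ vanish at $z$, so $|p_\alpha-\kappa Y_{\alpha n}|\leq C|z|$. Hence $a(p,p)\leq C(a:Y^2+|z|^2)$. Now \eqref{6.6} at $x=0$ gives $\min\phi\geq c\,a(p,p)-C\varepsilon$, and \eqref{6.8} follows.

\medskip
\textbf{Step 3:} \emph{the comparison function.}
Let $K=C_1\delta M$, with $C_1$ large, and
\[
\Psi:=W-h-\varepsilon M(1+L)-Kv.
\]
For small $\delta$ and $s_1$ we have $K\leq M$, and $Kt$ is as large as we wish. On $\partial\Omega\cap\overline{\omega_t}$, \eqref{3.5} and \eqref{6.1} give
\[
\Psi\leq C\big(1+Mt+1/s\big)|x|^2-Kv\leq0,
\]
with equality at $0$. On $\{v=t\}$ we have $W\leq C(1+\ell+Mt^2)$. For $k\geq3$ this follows from $|\Pi H\Pi|\leq\ell$. For $k=2$ it follows from \eqref{6.5} and \eqref{2.6}, which give $W\leq C+C\ell+C(\sqrt\varepsilon+t)\sqrt{\ell M}$. By \eqref{6.2}, we can fix $C_1$, independent of $\delta$, so that $\Psi\leq0$ on $\partial\omega_t$.

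We claim that $\Psi\leq0$ in $\omega_t$. Suppose instead that $\Psi$ has a positive maximum at an interior point $x$. Until the end of Step 4, everything is evaluated at $x$. By \eqref{3.2} and \eqref{3.3},
\[
f\sum_ia_i\cQ\big(D^2u_{(\tau_i)}\big)+\beta K\cS\leq Cg^{k-2}.
\]
Then \eqref{2.3} gives $\sigma_1\leq1$ and $\sigma_2\leq Cg$; for $k=2$ we simply have $\sigma_2=g$. Write $T(\tau_i)=\mu_iH+E_i$ with $\tr E_i=0$. By \eqref{2.8} and \eqref{2.9},
\begin{equation}\label{6.9}
\sum_ia_i|E_i|^2\leq\sigma_2\sum_ia_i\|E_i\|^2\leq C.
\end{equation}

Put $\ell_*=\cA:H$. Since $\Psi>0$ and $|L|\leq1/4$ in $\omega_t$, \eqref{6.8} and \eqref{6.6} give
\begin{equation}\label{6.10}
\ell_*\geq c\big(a(p,p)+\varepsilon M+K|x|^2\big),\qquad\cA:H^2\leq C\sigma_1\ell_*.
\end{equation}
From $D\Psi=0$, \eqref{6.4} and \eqref{6.7} we obtain $K/2\leq|Z|\leq2K$ and
\[
|Z\cdot\tau_\alpha|\leq|p_\alpha|+C\big(K|x|+\varepsilon Ms^{-1/2}+|H\tau_\alpha|+(\cA:H^2)^{1/2}\big).
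\]
Since $\varepsilon M\leq C$ and $1/s\leq K\leq M$, \eqref{6.10} yields
\begin{equation}\label{6.11}
\sum_{i=1}^na_i(Z\cdot\tau_i)^2\leq CK\ell_*.
\end{equation}

In Step 4 we prove that
\begin{equation}\label{6.12}
|\cA:E|\leq C\|E\|\big(\sigma_2\ell_*/\sigma_1\big)^{1/2}\quad\text{whenever }\tr E=0.
\end{equation}
Assume this for now. By the symmetry of $T$, $Z\cdot\tau_i=\cA:T(\tau_i)=\mu_i\ell_*+\cA:E_i$. So \eqref{6.9}, \eqref{6.11} and \eqref{6.12} give
\[
\ell_*\sum_ia_i\mu_i^2\leq C\big(K+1/\sigma_1\big).
\]
On the other hand, $Z=\sum a_i(\mu_iH\tau_i+E_i\tau_i)$. By \eqref{6.9} and \eqref{6.10},
\[
K^2/4\leq|Z|^2\leq C\sigma_1\ell_*\sum_ia_i\mu_i^2+C\leq CK+C.
\]
This is impossible because $K$ is large. Hence $\Psi\leq0$ in $\omega_t$.

\medskip
\textbf{Step 4:} \emph{proof of \eqref{6.12}.}
Normalize $\|E\|=1$. Then $H\pm E\in\overline{\Gamma_k}$ by \eqref{2.4}, and $|E|^2\leq\sigma_2$ by \eqref{2.8}. Applying \eqref{6.6} to $H\pm E$ with $R=1$, and using \eqref{6.10}, we get $|\cA:E|\leq C\ell_*$. This proves \eqref{6.12} if $\sigma_1\ell_*\leq\sigma_2$. So assume $\sigma_2<\sigma_1\ell_*$.

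\textbf{Case 1:} $k\geq3$. Let $\xi$ be a unit eigenvector of $H$ for $\lambda_1$. The restrictions of $H\pm E$ to $\xi^\perp$ lie in $\overline{\Gamma_2}$, and their traces add up to at most $2n\lambda_2$. So the restriction of $E$ to $\xi^\perp$ has norm at most $C\lambda_2$. By \eqref{6.10}, $\cA(\xi,\xi)\leq\lambda_1^{-2}\cA:H^2\leq C\ell_*/\sigma_1$. By \eqref{2.2}, $\lambda_2\leq C\sigma_2/\sigma_1$. Therefore
\[
|\cA:E|\leq C|E|\,\cA(\xi,\xi)^{1/2}+C\lambda_2\leq C\big(\sigma_2\ell_*/\sigma_1\big)^{1/2}.
\]

\textbf{Case 2:} $k=2$. By \eqref{6.5}, \eqref{6.10} and $\sigma_1\leq1$,
\[
|(n-1)\cA-\Pi_0|\leq C(\ell_*/\sigma_1)^{1/2},\qquad\big|H-\sigma_1e_ne_n^T\big|\leq C\sum_\alpha|He_\alpha|\leq C(\sigma_1\ell_*)^{1/2}.
\]
Since $(\sigma_1\mathbf I_n-H):(H\pm E)\geq0$, we have $|H:E|\leq2\sigma_2$. Hence $\sigma_1|E_{nn}|\leq2\sigma_2+C(\sigma_1\sigma_2\ell_*)^{1/2}\leq C(\sigma_1\sigma_2\ell_*)^{1/2}$. As $\Pi_0:E=-E_{nn}$, \eqref{6.12} follows.

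\medskip
\textbf{Step 5:} \emph{conclusion.}
We have $\Psi\leq0=\Psi(0)$, and $e$ points into $\Omega$. Therefore
\[
e\cdot DW(0)\leq K+Cs^{-1/2}.
\]
By \eqref{6.1}, the function $u_{ee}-M(1+L+|x|^2/s)$ on $\partial\Omega$ has a local maximum at $0$. So $|T(e,e,\zeta)|\leq Ms^{-1/2}|\zeta|\leq C\sqrt{M/s}$ at $0$. By \eqref{6.3} and \eqref{3.1},
\[
e\cdot Z(0)=G_0:T(e)-2T(e,e,\zeta)=f_e/\cS-2T(e,e,\zeta)\geq-C\sqrt{M/s}.
\]
Moreover $e\cdot H(0)b(0)=\kappa M\,e\cdot e_n\geq\beta M/4$, and the remaining terms of \eqref{6.4} are bounded at $0$. Thus
\[
\beta M/4\leq C_1\delta M+C\sqrt{M/s}.
\]
Fix $\delta\leq\beta/(8C_1)$. Then $M\leq C/s$, which contradicts $M>s^{-6}$ for small $s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $\chi(x)=r^2-|x-x_0|^2$, and let $y$ be a maximum point of $\chi^{2N}\lambda_1(H)$ on $\partial\Omega\cap\overline{B_r(x_0)}$. Move $y$ to the origin. Then
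\[
\lambda_1(H(x))\leq\lambda_1(H(0))\big(\chi(0)/\chi(x)\big)^{2N}\quad\text{on }\partial\Omega\cap B_r(x_0).
\]
Put $s=c_2\chi(0)^2$. If $c_2$ is small, depending on $N$ and the data, then $s\leq s_1$ and Taylor's formula gives \eqref{6.1}. By Proposition \ref{normal}, $\chi(0)^{2N}\lambda_1(H(0))\leq c_2^{-N}$. Hence $\Delta u\leq C$ on $\partial\Omega\cap B_{r/2}(x_0)$. Now apply \eqref{3.9} at $x_0$ with $s=s_0/2$, and use $|D^2u|\leq\Delta u$.
\end{proof}

\subsection{Viscosity solutions}

\begin{proof}[Proof of Theorem \ref{thm2}]
Take $f_j$ from Lemma \ref{approx}. By mollifying in charts, choose $\varphi_j\in C^{3,1}(\partial\Omega)$ that converge uniformly to $\varphi$ and are bounded in $C^{3,1}$ on compact subsets of $\partial\Omega\setminus E$. On a strictly $(k-1)$-convex $C^{3,1}$ domain, the Dirichlet problem with $C^{3,1}$ boundary values and smooth positive right-hand side has a $k$-admissible solution in $C^3(\overline\Omega)\cap C^\infty(\Omega)$; see \cite{CNS} and \cite[Theorem 3.4]{Wang2009}. Let $u_j$ be the solution with data $f_j$, $\varphi_j$.

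Using $u_j\pm\delta|x|^2$ as test functions, and the concavity of $\sigma_k^{1/k}$, we see that any admissible viscosity solution $\tilde u\in C^0(\overline\Omega)$ with data $\tilde f$, $\tilde\varphi$ satisfies
\[
\sup_\Omega|\tilde u-u_j|\leq\sup_{\partial\Omega}|\tilde\varphi-\varphi_j|+C\sup_\Omega\big|\tilde f^{1/k}-f_j^{1/k}\big|.
\]
So $u_j$ converges uniformly, and the limit is the unique admissible viscosity solution $u$.

Let $x_1\in\overline\Omega\setminus\widehat E$. There is a $k$-convex $\eta\in C^2(\overline\Omega)$ with $\eta(x_1)>0$ and $\eta<0$ on $E$. The compact set $\{\eta\geq0\}$ does not meet $E$. On it $|Du_j|\leq C$, by Lemma \ref{first} and the interior gradient estimate. On its intersection with $\partial\Omega$ we have $|D^2u_j|\leq C$, by Theorem \ref{thm3}. Lemma \ref{pog} in $\Omega\cap\{\eta>0\}$ gives $\eta^6|D^2u_j|\leq C$, uniformly in $j$. Let $j\to\infty$.
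\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $d$ be the signed distance to $\partial\Omega$. In a small ball $B_{2\varrho}(x_0)\Subset U$, the functions $\psi_1=-d+K_0d^2$ and $\psi_2=|x-x_0|^2-\varrho^2$ are $k$-admissible, and their zero sets meet transversally. Let $\vartheta$ be smooth and convex, with $\vartheta(t)=|t|$ outside a small interval around $0$. Then $\psi=\psi_1+\psi_2+\vartheta(\psi_1-\psi_2)$ is $k$-admissible, and $0$ is a regular value of $\psi$. Hence a component $\Omega'$ of $\{\psi<0\}$ is a strictly $(k-1)$-convex $C^{3,1}$ subdomain of $\Omega\cap B_\varrho(x_0)$ that agrees with $\Omega$ near $x_0$.

The function $u$ solves the Dirichlet problem in $\Omega'$, with continuous boundary values that are $C^{3,1}$ near $x_0$. Approximate it as in the preceding proof, apply Theorem \ref{thm3} to $u_j$ near $x_0$, and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
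Write $x=(z,w)\in\mathbb R^k\times\mathbb R^{n-k}$, and let $E\subset\{z=\psi(w)\}$, where $\psi$ is $L_0$-Lipschitz. Let $x_1=(z_1,w_1)\in\overline\Omega\setminus E$. If $L_0$ is small, then
\[
\eta=|z-\psi(w_1)|^2-2L_0^2|w-w_1|^2
\]
is $k$-admissible, and $\eta\leq-L_0^2|w-w_1|^2$ on $E$. If $z_1\neq\psi(w_1)$, then $\eta(x_1)>0\geq\max_E\eta$. Otherwise $w\neq w_1$ on $E$, so $\eta(x_1)=0>\max_E\eta$. Thus $\widehat E=E$, and Theorem \ref{thm2} applies.
\end{proof}

\end{document}
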